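# Duality and the maximal maximum for Skorokhod embeddings of an arbitrary peacock

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen both the duality theorem and the value formula of Källblad, Tan and Touzi for optimal Skorokhod embedding given full marginals. Duality holds with no regularity of the reward in the Brownian path, and finitely many calls suffice in the dual problem. For rewards that are increasing functions of the maximum, we compute the optimal value for every peacock, and we show that one embedding is optimal at all dates and levels. The value is given by an iterated convex envelope and can be strictly below the previously known bound. For finitely many arbitrary marginals we also obtain the optimal stopping rule explicitly.

## 1. Setting and previous results

A *peacock* is a family $\mu=(\mu_t)_{t\in[0,1]}$ of centred integrable laws on $\mathbb R$ that is non-decreasing in convex order, is weakly right-continuous, and has $\mu_0=\delta_0$. We assume nothing else about $\mu$. Finitely many marginals correspond to a piecewise constant peacock. The *call function* of $\mu_t$ is $c_t(x)=\int(y-x)^+\mu_t(dy)$.

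Let $\Omega$ be the space of continuous paths on $\mathbb R_+$ starting at $0$, with Wiener measure $\mathbb W$. Let $V$ be the set of non-decreasing right-continuous maps $[0,1]\to[0,\infty)$. The canonical element of $\Omega\times V$ is $(B,T)$, and $\overline{\mathbb F}$ is the smallest filtration to which $B$ is adapted and for which all $T_t$ are stopping times.

As in [KTT], $\mathcal P$ is the set of laws under which $B$ is an $\overline{\mathbb F}$-Brownian motion and $B_{\cdot\wedge T_1}$ is uniformly integrable (UI). Put
$$\mathcal P(\mu)=\{\mathbb P\in\mathcal P: B_{T_t}\sim\mu_t\ \text{for all }t\},\qquad P(\mu)=\sup_{\mathbb P\in\mathcal P(\mu)}\mathbb E^{\mathbb P}\Phi(B,T).$$
A *reward* $\Phi$ is a real Borel function, bounded above, with $\Phi(\omega,\theta)=\Phi(\omega_{\cdot\wedge\theta_1},\theta)$. We write $B^*_s=\max_{r\le s}B_r$ and $\sigma_m=\inf\{s:B_s=m\}$, and $L^x_s$ for the jointly continuous local time.

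The dual value $D(\mu)$ of [KTT] is the infimum of the prices $\mu(\lambda)=\int\mu_t(\lambda_0(\cdot,t))\bar\lambda(dt)$ of integrable static positions $\lambda=\int\lambda_0(B_{T_t},t)\bar\lambda(dt)$ such that
$$\lambda+\int_0^{T_1}H\,dB\ \ge\ \Phi\qquad\mathbb P\text{-a.s. for every }\mathbb P\in\mathcal P.\tag{1}$$
Here $\lambda_0$ is locally bounded, $\bar\lambda$ is a finite measure, and $H$ is a progressive process whose integral is a strong supermartingale under every $\mathbb P\in\mathcal P$. Taking expectations gives $P(\mu)\le D(\mu)$.

**Known duality results.** By [KTT, Theorem 2.3], $P(\mu)$ is attained and equals $D(\mu)$ if $\Phi$ is *jointly* upper semicontinuous (usc), where $V$ carries the Lévy metric. For jointly usc rewards and one or finitely many marginals, see [BCH1, BCHPP].

Guo, Tan and Touzi [GTT, Theorem 2.4] drop regularity in $\omega$ for one marginal. For $n\ge2$ marginals they need either joint upper semicontinuity or a uniform continuity condition in the first $n-1$ stopping times. They identify this difficulty as the reason for the regularity in $\omega$ assumed in [KTT]. For one marginal, [BNS] treats irregular rewards with a relaxed dual problem.

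**Known results on the maximum.** Let $\Phi=\phi(B^*_{T_1})$ with $\phi$ non-decreasing. One marginal is solved by the Azéma–Yor embedding [AY], two marginals in [BHR], and marginals with ordered barycentre functions in [MY].

For $n$ marginals, [OS] and [HOST] give the optimiser and the value under a restriction called Assumption ⊛. The paper [OS] shows by an example that its construction can fail otherwise, and discusses a modification for $n=3$. For finitely many arbitrary marginals of finite variance, [BCH2, Theorem 2.10] proves existence and uniqueness of an optimal embedding of barrier type. That proof gives no formula for the barriers or the value.

For full marginals, [KTT, Theorem 2.6] assumes that $\partial_tc$ exists and is continuous. For bounded right-continuous $\phi$ it bounds $P(\mu)$ by $\phi(0)+\int C\,d\phi$, where
$$C(m)=\inf_\zeta\Big\{\frac{c_0(\zeta_0)}{m-\zeta_0}+\int_0^1\frac{\partial_tc_t(\zeta_t)}{m-\zeta_t}\,dt\Big\}.\tag{2}$$
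The infimum is over non-decreasing left-continuous $\zeta\le m$, with $0/0=0$ and $a/0=\infty$ for $a>0$. Equality is proved when Assumption ⊛ holds along a sequence of grids with vanishing mesh.

## 2. New results

### Duality

A *call portfolio* is a finite sum $\lambda=a+\sum_ja_j(B_{T_{t_j}}-x_j)^+$ with real coefficients. Let $D_{\rm call}(\mu)$ be the infimum of the prices of call portfolios satisfying (1), where now $\int H\,dB$ must be a UI martingale under every $\mathbb P\in\mathcal P$. Clearly $D(\mu)\le D_{\rm call}(\mu)$.

**Theorem 1.** *Let $\Phi$ be a reward. Suppose there is a countable set $I\subset[0,1]$ such that, for $\mathbb W$-a.e. $\omega$, the map $\Phi(\omega,\cdot)$ is usc on $V$ for pointwise convergence on $I$. Then $P(\mu)$ is attained and*
$$P(\mu)=D(\mu)=D_{\rm call}(\mu).$$

Pointwise convergence on the rationals of $[0,1]$ implies Lévy convergence, so this contains [KTT, Theorem 2.3]. It also covers rewards such as $\int_0^1\psi(t,L^0_{T_t})dt$ and $\psi(B_{T_{1/2}},B_{T_1})$, for bounded usc $\psi$, which that theorem in general does not. For piecewise constant $\mu$, it shows that the additional Assumption 2.3 of [GTT] is unnecessary.

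### The maximum

For $m\in[0,\infty]$ and continuous $f\ge0$, let $\Gamma_mf$ be the greatest convex function on $\mathbb R$ below $f\mathbf 1_{(-\infty,m)}$. For a grid $\pi=\{0=t_0<\dots<t_n\}$, put $d_i=c_{t_i}-c_{t_{i-1}}\ge0$ and define
$$w^m_0=c_0,\qquad w^m_i=\Gamma_m\big(w^m_{i-1}+d_i\big).\tag{3}$$
For $t\in[0,1]$ and $0<m<\infty$, set
$$u^m_t(x)=\inf_{\pi:\ t_n=t}w^m_n(x),\qquad p_t(m)=\inf_{x<m}\frac{u^m_t(x)}{m-x}.\tag{4}$$

**Theorem 2.** *Let $\mu$ be any peacock. For all $\mathbb P\in\mathcal P(\mu)$, $t\in[0,1]$, $m>0$ and $x\in\mathbb R$,*
$$\mathbb E^{\mathbb P}(B_{T_t\wedge\sigma_m}-x)^+\le u^m_t(x),\qquad \mathbb P(B^*_{T_t}\ge m)\le p_t(m).\tag{5}$$
*There is one $\widehat{\mathbb P}\in\mathcal P(\mu)$ that gives equality in both, for all $t,m,x$. Hence, for every non-decreasing right-continuous $\phi:\mathbb R_+\to\mathbb R$,*
$$\max_{\mathbb P\in\mathcal P(\mu)}\mathbb E^{\mathbb P}\phi(B^*_{T_t})=\phi(0)+\int_{(0,\infty)}p_t(m)\,d\phi(m).$$
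*For bounded $\phi$ this is also the dual value.*

The next theorem gives the multi-marginal Azéma–Yor embedding explicitly, without Assumption ⊛ and with first moments only.

**Theorem 3.** *Fix a grid $\pi$ of $[0,1]$ and define*
$$R_i=\{(x,m)\in\mathbb R\times\mathbb R_+:\ w^m_i(x)=w^m_{i-1}(x)+d_i(x)\},$$
$$\tau_0=0,\qquad\tau_i=\inf\{s\ge\tau_{i-1}:(B_s,B^*_s)\in R_i\}.$$
*Then $B_{\cdot\wedge\tau_n}$ is UI, $B_{\tau_i}\sim\mu_{t_i}$, and $B_{\tau_i\wedge\sigma_m}$ has call function $w^m_i$ for all $i,m$. Up to null sets, no other increasing family of stopping times has these properties. Each $B^*_{\tau_i}$ is stochastically largest among UI embeddings of $\mu_{t_1},\dots,\mu_{t_n}$.*

We also identify hedges whose prices approach the sharp bound. Fix $m>0$. Let $\mathcal C_m$ be the set of finite sums $h(x)=\sum_ka_k(x-x_k)^+$ with $a_k\ge0$, $x_k<m$ and $h(m)=1$. Write $\langle h,f\rangle=\sum_ka_kf(x_k)$.

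A *chain* consists of a grid of $[0,1]$ and functions $h_1,\dots,h_n\in\mathcal C_m$ with $h_1\ge\dots\ge h_n$ on $(-\infty,m]$. Its call portfolio and price are
$$\lambda^h=h_n(B_{T_1})+\sum_{i=1}^{n-1}(h_i-h_{i+1})(B_{T_{t_i}}),\qquad\mu(\lambda^h)=\langle h_1,c_0\rangle+\sum_{i=1}^n\langle h_i,d_i\rangle.$$
Put $Y_0=m$. For $i\ge1$, put $Y_i=B_{T_{t_i}}$ if $\sigma_m\le T_{t_i}$, and $Y_i=m$ otherwise.

**Theorem 4.** *(i) For every chain and every path, with $h_i'$ the right derivative,*
$$\mathbf 1_{\{B^*_{T_1}\ge m\}}\le\lambda^h-\sum_{i=1}^nh_i'(Y_{i-1})(Y_i-Y_{i-1}).\tag{6}$$
*For every peacock, $p_1(m)=\inf\mu(\lambda^h)$, the infimum being over all chains.*

*(ii) There is a compactly supported peacock with continuous $\partial_tc$ such that*
$$p_1(1)\le\tfrac58<\tfrac23\le C(1).$$

The inequality of [HOST], from which (2) is derived, is the case of (6) in which each $h_i$ has a single strike. Part (ii) shows that the formula of [KTT] becomes false if Assumption ⊛ is simply deleted.

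We do not claim dual attainment. For a continuum of marginals, we do not claim that $\widehat{\mathbb P}$ is unique or non-randomised.

**Sources of ideas.** The proof of Theorem 1 uses the compactness of Baxter and Chacon [BC], and martingales as multipliers for adaptedness, as in [R, BCH1]. Recursion (3) is in the spirit of the convex-hull formula for shadows [BHN], of obstructed shadows [BHJ], and of the recursion for the Root embedding in [COT]. Barriers appear as contact sets of potentials in [COT, BH].

**Standard facts used.** Let $\tau$ be a finite stopping time with $B_{\cdot\wedge\tau}$ UI. Tanaka's formula gives
$$\mathbb E(B_\tau-x)^+=c_0(x)+\tfrac12\mathbb EL^x_\tau.\tag{7}$$
Since $\tau=\int L^x_\tau dx$, two such times that are ordered and embed the same law are a.s. equal.

We also use the theorems of Strassen and Skorokhod in the following form. If $\eta\le\eta'$ in convex order, then Brownian motion with initial law $\eta$ can be stopped, using independent randomisation, so that the stopped process is UI with terminal law $\eta'$.

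## 3. Proof of Theorem 1

Enlarging $I$ preserves the hypothesis. So assume that $I$ is dense and contains $0$ and $1$.

Let $K$ be the set of non-decreasing maps $I\to[0,\infty]$ with the topology of pointwise convergence. It is compact and metrisable; fix a metric $\rho$. Restriction to $I$ identifies $V$ with the Borel subset of $K$ on which $\theta_1<\infty$ and $\theta_t=\inf_{r\in I,\,r>t}\theta_r$ for all $t\in I\setminus\{1\}$.

Let $\mathcal Y$ be the set of laws on $\Omega\times K$ with first marginal $\mathbb W$. It is convex and weakly compact. We discard a null set of paths, so that $\sigma_m<\infty$ and $L^x_\infty=\infty$ for all real $m,x$.

A *test function* is a bounded function on $\Omega\times K$ that is $\mathbb W$-measurable in $\omega$ and continuous in $\theta$. For a test function $g$, the map $Q\mapsto Q(g)$ is continuous on $\mathcal Y$. Indeed, $g$ lies in $L^1(\mathbb W;C(K))$, bounded continuous functions are dense in this space, and its norm bounds $|Q(\cdot)|$ uniformly in $Q\in\mathcal Y$.

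Call $g$ *regular* if it is a decreasing limit of test functions. Then $Q\mapsto Q(g)$ is usc.

The reward extends to a regular function. To see this, put
$$\Phi_k(\omega,\theta)=(-k)\vee\sup_{\theta'\in V}\{\Phi(\omega,\theta')-k\rho(\theta,\theta')\}.$$
These functions are bounded and Lipschitz in $\theta$. They are $\mathbb W$-measurable in $\omega$ by the projection theorem. They decrease in $k$, and for a.e. $\omega$ their limit equals $\Phi(\omega,\cdot)$ on $V$, by upper semicontinuity. We denote the limit by $\Phi$ too.

Let $G$ be the collection of the following functions, where $\mathcal F^B_s=\sigma(B_r:r\le s)$.

* **(a)** $b(\theta\wedge s)\,(Z-\mathbb W[Z\mid\mathcal F^B_s])(\omega)$, for $s\ge0$, $b\in C(K)$ and bounded Borel $Z$ on $\Omega$.
* **(b)** $2(c_1-c_0)(x)-L^x_{\theta_1}(\omega)$, for $x\in\mathbb R$.
* **(c)** $f(\omega_{\theta_t})-\mu_t(f)$, for $t\in I$ and $f$ continuous, compactly supported and piecewise affine with finitely many pieces. Here $f(\omega_\infty):=\sup f$.

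All of them are regular. Those in (a) are test functions. In (b), truncate $L$ at $k$. In (c), approximate $f(\omega_{\theta_t})$ by $(1-\chi_k)f(\omega_{\theta_t})+\chi_k\sup f$, with $\chi_k=(\theta_t-k)^+\wedge1$.

**Lemma 5.** *$\mathcal P(\mu)=\{Q\in\mathcal Y:Q(g)\ge0\text{ for all }g\in G\}$. In particular, $\mathcal P(\mu)$ is compact.*

*Proof.* If $Q\in\mathcal P(\mu)$, all these integrals vanish, by the Brownian property, (7) and the marginal constraints.

Conversely, suppose that $Q(g)\ge0$ for all $g\in G$. Put $\mathcal G_s=\mathcal F_s^B\vee\sigma(T\wedge s)$. Use (a) with $\pm b$, and with $Z$ multiplied by arbitrary bounded $\mathcal F^B_s$-measurable variables. This gives $Q[Z\mid\mathcal G_s]=\mathbb W[Z\mid\mathcal F_s^B]$. So $B$ is a Brownian motion for $(\mathcal G_s)$, and hence for $(\mathcal G_{s+})$. The $T_t$, $t\in I$, are stopping times of the latter filtration.

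By (b), $T_1<\infty$ a.s. By (b) and (7), the centred variable $B_{s\wedge T_1}$ has call function at most $c_1$, for every $s$. These variables are therefore dominated by $\mu_1$ in convex order, and so they are UI. Using (c) with $\pm f$ now gives $B_{T_t}\sim\mu_t$ for $t\in I$.

For any $t<1$, the stopping time $T_{t+}=\inf_{r\in I,\,r>t}T_r$ embeds $\mu_t$, by right-continuity of $\mu$. If $t\in I$, the remark after (7) gives $T_t=T_{t+}$ a.s. Thus $Q$ is carried by $\Omega\times V$ and belongs to $\mathcal P(\mu)$. ∎

The set $\mathcal P(\mu)$ is non-empty, by [KTT, Lemma 2.2] or by Section 5 below. Hence $P(\mu)$ is attained. Fix a real number $a>P(\mu)$. We construct a superhedge of price $a$.

**Step 1: reduction to finitely many constraints.** By Lemma 5, no $Q\in\mathcal Y$ gives a non-negative integral to $g_0:=\Phi-a$ and to every $g\in G$. For regular $g$, the set $\{Q:Q(g)\ge0\}$ is a decreasing intersection of closed sets $\{Q:Q(\tilde g)\ge0\}$, with test functions $\tilde g\ge g$.

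By compactness there are $g_1,\dots,g_k\in G$ and test functions $\tilde g_j\ge g_j$, $0\le j\le k$, such that the compact convex set
$$\{(Q(\tilde g_0),\dots,Q(\tilde g_k)):Q\in\mathcal Y\}$$
does not meet $\mathbb R_+^{k+1}$. Strict separation gives $\beta_j\ge0$ with $\max_{Q\in\mathcal Y}\sum_j\beta_jQ(\tilde g_j)<0$. Since $\tilde g_0$ is bounded, we may increase $\beta_0$ slightly and then normalise so that $\beta_0=1$.

**Step 2: a pathwise inequality.** Put $N(\omega)=\max_{\theta\in K}\sum_j\beta_j\tilde g_j(\omega,\theta)$. This is bounded and measurable. From a countable dense subset of $K$ we can select a measurable $\varepsilon$-maximiser $\theta(\omega)$. The law of $(\omega,\theta(\omega))$ lies in $\mathcal Y$, so Step 1 gives $\mathbb W(N)\le\varepsilon$. Hence $\mathbb W(N)\le0$, and for a.e. $\omega$ and all $\theta\in V$,
$$\Phi\le a-\sum_{j=1}^k\beta_jg_j+N-\mathbb W(N).\tag{8}$$

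**Step 3: identification of the terms.** By Brownian martingale representation, $N-\mathbb W(N)$ is a stochastic integral over $[0,\infty)$ whose integral process is bounded. The same holds for each $g_j$ of type (a): its integrand is $b(T\wedge s)\mathbf 1_{(s,\infty)}$ times the integrand representing $Z$. We choose the Brownian integrands $(\mathcal F_s^B)$-predictable, so all these integrands are $\overline{\mathbb F}$-progressive and do not depend on $\mathbb P\in\mathcal P$.

A function of type (c) is a call portfolio of price zero. For type (b), Tanaka's formula gives
$$-g_j=2\big[(B_{T_1}-x)^+-c_1(x)\big]-2\int_0^{T_1}\mathbf 1_{\{B_s>x\}}dB_s.$$
The bracket has price zero. The stopped integral is a UI martingale under each $\mathbb P\in\mathcal P$, because $B_{\cdot\wedge T_1}$ is UI and $\mathbb EL^x_{T_1}<\infty$.

Thus (8) reads $\Phi\le\lambda+\int_0^\infty H\,dB$. Here $\lambda$ is a call portfolio of price $a$, and $\int H\,dB$ is a UI martingale under every $\mathbb P\in\mathcal P$.

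Both $\Phi$ and $\lambda$ are measurable at the stopping time $T_1$. Conditioning on the past at $T_1$ under each $\mathbb P$ therefore gives (1). So $D_{\rm call}(\mu)\le a$, and letting $a\downarrow P(\mu)$ completes the proof. ∎

## 4. The envelopes

Fix a grid. The function $w^m_{i-1}$ is convex and vanishes on $[m,\infty)$, so it competes in the definition of $w^m_i$. By induction,
$$c_0\le w^m_{i-1}\le w^m_i\le w^m_{i-1}+d_i\le c_{t_i}.\tag{9}$$
Hence $w_i^m$ is the call function of a centred law $\nu^m_i$ carried by $(-\infty,m]$. In particular $\nu^0_i=\delta_0$ and $\nu^\infty_i=\mu_{t_i}$.

The operator $\Gamma_m$ is monotone, and $\Gamma_m(\Gamma_m(w+d)+d')\le\Gamma_m(w+d+d')$. So refining a grid decreases the final envelope. Together with (9), this shows that $u^m_t$ is non-decreasing in $t$. It is non-decreasing in $m$ because $\Gamma_m$ is.

We need two elementary facts.

* **(E1)** If $x<m$ and $\Gamma_mf(x)<f(x)$, then $\Gamma_mf$ is affine near $x$. Otherwise we could replace it by a short chord and get a larger convex minorant.
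* **(E2)** A continuous function on an interval is convex if it has a local supporting line from below at every interior point. Indeed, suppose it exceeds a chord, and take the largest point at which the excess is maximal. A local supporting line of the excess there must be horizontal. So the excess is constant nearby, a contradiction.

The following lemma is the reason why all levels can be optimised at once.

**Lemma 6.** *Let $0\le m<m'\le\infty$ and $e_i=w^{m'}_i-w^m_i$. Then $e_i$ is convex on $(-\infty,m]$, and $e_i\ge e_{i-1}$ on $\mathbb R$.*

*Proof.* We have $e_0=0$. Suppose that $e_{i-1}$ is convex on $(-\infty,m]$, and consider
$$v=w^m_i+e_{i-1}=w^{m'}_{i-1}+(w^m_i-w^m_{i-1}).$$
The first expression shows that $v$ is convex on $(-\infty,m]$. The second shows that $v\ge w^{m'}_{i-1}$, with equality on $[m,\infty)$. So $v$ has a supporting line at every $x\ge m$, and by (E2) it is convex on $\mathbb R$.

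By (9), $v\le w^{m'}_{i-1}+d_i$. Also $v=0$ on $[m',\infty)$. Therefore $v\le w^{m'}_i$, which says that $e_i\ge e_{i-1}$.

Now let $x<m$. If $w^m_i(x)<w^m_{i-1}(x)+d_i(x)$, then $w^m_i$ is affine near $x$ by (E1), so $e_i$ is convex near $x$. Otherwise
$$e_i(x)=w^{m'}_i(x)-w^m_{i-1}(x)-d_i(x)\le e_{i-1}(x),$$
so the convex function $e_{i-1}$ touches $e_i$ from below at $x$. In both cases $e_i$ has a local supporting line at $x$, and (E2) completes the induction. ∎

**Lemma 7.** *Fix a grid and levels $0<m_1<\dots<m_k<\infty$. There are a Brownian motion and stopping times $0=S_0\le\dots\le S_n$, possibly randomised, such that $B_{\cdot\wedge S_n}$ is UI and, for all $i,j$,*
$$B_{S_i}\sim\mu_{t_i},\qquad B_{S_i\wedge\sigma_{m_j}}\sim\nu^{m_j}_i.$$

*Proof.* Put $m_0=0$ and $m_{k+1}=\infty$. Write $\nu_i^{m_j}=\alpha^j_i+r^j_i\delta_{m_j}$, with $\alpha_i^j$ carried by $(-\infty,m_j)$ and $r^{k+1}_i=0$. Set
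$$\gamma^j_i=\alpha^j_i-\alpha^{j-1}_i,\qquad q^j_i=r^j_i-r^j_{i-1}.$$
The measure $\gamma^j_i$ is non-negative on $(-\infty,m_{j-1})$ by the convexity statement of Lemma 6, and trivially elsewhere. For $j\le k$ we have $r^j_i=\lim_{x\uparrow m_j}w^{m_j}_i(x)/(m_j-x)$, so $q^j_i\ge0$ by (9). The boundary values are $q^0_i=q_i^{k+1}=0$, $\gamma^1_0=\delta_0$, and $\gamma^j_0=0$ for $j\ge2$.

To each *cell* $(i,j)$, with $1\le i\le n$ and $1\le j\le k+1$, attach the measures
$$\eta_{ij}=\gamma^j_{i-1}+q^{j-1}_i\delta_{m_{j-1}},\qquad\eta'_{ij}=\gamma^j_i+q^j_i\delta_{m_j}.$$
Their difference is
$$\eta'_{ij}-\eta_{ij}=(\nu^{m_j}_i-\nu^{m_{j-1}}_i)-(\nu^{m_j}_{i-1}-\nu^{m_{j-1}}_{i-1}).$$
It has zero mass and zero mean, and its call function is non-negative by Lemma 6. So $\eta_{ij}\le\eta'_{ij}$ in convex order. For each cell of positive mass, choose a UI stopping rule that takes $\eta_{ij}$ to $\eta'_{ij}$. Use independent randomisations for different cells.

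Start $B$ in cell $(1,1)$. In cell $(i,j)$, run the rule of that cell.

* If it stops at $m_j$, go to cell $(i,j+1)$.
* Otherwise call the current time $S_i$ and go to cell $(i+1,j)$, or finish if $i=n$.

By the strong Markov property and induction on $i+j$, the sub-probability laws of the positions on entering and leaving cell $(i,j)$ are $\eta_{ij}$ and $\eta'_{ij}$. There are finitely many cells, so $B_{\cdot\wedge S_n}$ is UI.

Let $j\le k$. Inside cell $(i,j)$ the path is a UI martingale with terminal value at most $m_j$. It therefore never exceeds $m_j$, and is constant after reaching $m_j$. Brownian motion has no interval of constancy, so the path leaves the cell as soon as it reaches $m_j$. Thus the second index passes from $j$ to $j+1$ exactly at time $\sigma_{m_j}$.

Consequently, the law of $B_{S_i}$ on $\{S_i<\sigma_{m_j}\}$ is $\sum_{l\le j}\gamma^l_i=\alpha^j_i$. This gives $B_{S_i\wedge\sigma_{m_j}}\sim\nu^{m_j}_i$. Summing over all $l\le k+1$ gives $B_{S_i}\sim\mu_{t_i}$. ∎

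## 5. Proof of Theorem 2

**Upper bound.** Let $\mathbb P\in\mathcal P(\mu)$ and $v_t(x)=\mathbb E(B_{T_t\wedge\sigma_m}-x)^+$. The function $v_t$ is convex and vanishes on $[m,\infty)$. We have $v_0=c_0$, because $T_0=0$ a.s. For $s<t$, (7) gives
$$v_t(x)-v_s(x)=\tfrac12\mathbb E\big[L^x_{T_t\wedge\sigma_m}-L^x_{T_s\wedge\sigma_m}\big]\le\tfrac12\mathbb E\big[L^x_{T_t}-L^x_{T_s}\big]=c_t(x)-c_s(x).$$
By induction, $v_{t_i}\le w^m_i$ on every grid. Hence $v_t\le u^m_t$.

As $x\uparrow m$, the ratio $v_t(x)/(m-x)$ decreases to $\mathbb P(B_{T_t\wedge\sigma_m}=m)$. Thus
$$\mathbb P(B^*_{T_t}\ge m)=\inf_{x<m}\frac{v_t(x)}{m-x},\tag{10}$$
and (5) follows.

**Attainment.** Take grids $\pi_k$ of $[0,1]$ increasing to a countable dense set $I$, and finite sets of levels increasing to the positive rationals. Apply Lemma 7, and set $T_t=S_i$ on $[t_i,t_{i+1})$ and $T_1=S_n$. Let $Q_k\in\mathcal Y$ be the law of $(B,T)$, and let $\widehat{\mathbb P}$ be a limit point of $(Q_k)$.

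Functions of types (a) and (b) have zero integral under every $Q_k$. Each function of type (c) has zero integral for all large $k$. By upper semicontinuity and Lemma 5, $\widehat{\mathbb P}\in\mathcal P(\mu)$.

Let $t\in I$ and let $m>0$ be rational. The function $(\omega_{\theta_t\wedge\sigma_m}-x)^+$ is a test function. For large $k$, its $Q_k$-integral is one of the numbers whose infimum defines $u^m_t(x)$. Therefore
$$\mathbb E^{\widehat{\mathbb P}}(B_{T_t\wedge\sigma_m}-x)^+\ge u^m_t(x).\tag{11}$$

For general $t$ and $m$, take $t^l\in I$ with $t^l\ge t$ and $t^l\to t$, and rationals $m^l\downarrow m$. Then $T_{t^l}\to T_t$ and $\sigma_{m^l}\to\sigma_m$ a.s., and $u^{m^l}_{t^l}\ge u^m_t$. Bounded convergence extends (11) to all $t,m$.

So the first inequality in (5) is an equality under $\widehat{\mathbb P}$. By (10), so is the second. The formula for $\phi$ follows from Tonelli's theorem. If $\phi$ is bounded, Theorem 1 applies because $\phi$ is usc. ∎

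**Remark.** The proof gives a description of $u^m$ without grids. It is the greatest function $v_t(x)$ such that $v_0=c_0$, each $v_t$ is convex and vanishes on $[m,\infty)$, and $t\mapsto c_t(x)-v_t(x)$ is non-decreasing for every $x$.

## 6. Proof of Theorem 3

Consider the peacock equal to $\mu_{t_i}$ on $[t_i,t_{i+1})$ and to $\mu_1$ at time $1$. A step with zero increment leaves the recursion (3) unchanged. So for this peacock $u^m_{t_i}=w^m_i$.

Theorem 2 provides a UI embedding $0=S_0\le\dots\le S_n$ such that $B_{S_i\wedge\sigma_m}\sim\nu^m_i$ for all $i,m$. It also shows that such an embedding has stochastically largest maxima. It remains to prove that every such embedding satisfies $S_i=\tau_i$ a.s.

Put $\Delta_i(x,m)=d_i(x)-w^m_i(x)+w^m_{i-1}(x)\ge0$. By (7),
$$2\Delta_i(x,m)=\mathbb E\big[L^x_{S_i\vee\sigma_m}-L^x_{S_{i-1}\vee\sigma_m}\big].\tag{12}$$
Thus $\Delta_i$ is non-increasing and right-continuous in $m$. It is also Lipschitz in $x$, uniformly in $m$. So it is lower semicontinuous, and $R_i=\{\Delta_i=0\}$ is closed.

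Assume inductively that $S_{i-1}=\tau_{i-1}$.

**Proof that $\tau_i\le S_i$.** On $\{B^*_{S_i}<m\}$, the law of $B_{S_i}$ is the restriction of $(w^m_i)''$ to $(-\infty,m)$. By (E1), it is carried by $\{x:(x,m)\in R_i\}$. So a.s. $(B_{S_i},m)\in R_i$ for all rational $m>B^*_{S_i}$. Since $R_i$ is closed, $(B_{S_i},B^*_{S_i})\in R_i$.

**Proof that $S_i\le\tau_i$.** We first choose a countable set $R^0\subset R_i$. For each open interval $J$ with rational endpoints, consider $R_i\cap(J\times\mathbb R_+)$, if it is non-empty. Choose a point of it with least second coordinate if there is one. Otherwise choose a sequence of its points whose second coordinates decrease to the infimum. Let $R^0$ consist of all chosen points. Then for each $(x,m)\in R_i$ there are $(x_k,m_k)\in R^0$ with $x_k\to x$ and $m_k\le m$.

By (12), almost surely
$$L^x_{S_i\vee\sigma_m}=L^x_{S_{i-1}\vee\sigma_m}\qquad\text{for all }(x,m)\in R^0.$$
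Fix such a path, and choose $(x_k,m_k)$ as above for the point $(B_{\tau_i},B^*_{\tau_i})\in R_i$. Then $S_{i-1}\vee\sigma_{m_k}\le\tau_i\le S_i$, so $L^{x_k}$ is constant on $[\tau_i,S_i]$. By continuity in the space variable, so is the local time at the level $B_{\tau_i}$.

By the strong Markov property, the local time at that level a.s. increases immediately after $\tau_i$. Hence $S_i=\tau_i$. ∎

The limit argument of Section 5 applies verbatim to these stopping times. So, along grids increasing to a dense set, every limit point in $\mathcal Y$ of the embeddings of Theorem 3 can serve as $\widehat{\mathbb P}$.

## 7. Proof of Theorem 4

### Part (i)

If $\sigma_m>T_1$, then all $Y_i$ equal $m$ and all $B_{T_{t_i}}$ are below $m$. So $\lambda^h\ge0$, and (6) holds.

Suppose that $\sigma_m\le T_1$. Each $h_i-h_{i+1}$ is non-negative below $m$ and vanishes at $m$. Hence
$$\lambda^h\ge h_n(Y_n)+\sum_{i=1}^{n-1}(h_i-h_{i+1})(Y_i)=1+\sum_{i=1}^n\big[h_i(Y_i)-h_i(Y_{i-1})\big],$$
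and (6) follows from convexity of the $h_i$.

Under $\mathbb P\in\mathcal P(\mu)$, the sum in (6) has mean zero, by optional stopping and boundedness of the $h_i'$. Theorem 2 therefore gives $p_1(m)\le\mu(\lambda^h)$.

For the reverse inequality, fix $\varepsilon>0$. By (4) there are a grid and $z<m$ such that $h_{n+1}(x):=(x-z)^+/(m-z)$ satisfies
$$\langle h_{n+1},w^m_n\rangle\le p_1(m)+\varepsilon.$$
We construct $h_n,\dots,h_1$ backwards. Given $h_{i+1}\in\mathcal C_m$, put $f=(w^m_{i-1}+d_i)\mathbf 1_{(-\infty,m)}$. For $y<m$,
$$w^m_i(y)=\inf\{\beta f(y')+(1-\beta)f(y''):\ \beta\in[0,1],\ y',y''\le m,\ \beta y'+(1-\beta)y''=y\}.$$
This is the usual two-point formula for a convex envelope. Points above $m$ are not needed, since moving such a point to $m$ lowers the weight of the other point, and $f\ge0$.

For each strike $y$ of $h_{i+1}$, choose a nearly optimal triple $(\beta,y',y'')$. Replace $(x-y)^+$ by $\beta(x-y')^++(1-\beta)(x-y'')^+$, and delete any call with strike $m$. This does not decrease the function on $(-\infty,m]$, and it preserves the value at $m$. We obtain $h_i\in\mathcal C_m$ with $h_i\ge h_{i+1}$ on $(-\infty,m]$ and
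$$\langle h_i,w^m_{i-1}\rangle+\langle h_i,d_i\rangle\le\langle h_{i+1},w^m_i\rangle+\varepsilon/n.$$
Summing over $i$ gives $\mu(\lambda^h)\le p_1(m)+2\varepsilon$.

### Part (ii)

Take $t_i=i/3$, $\mu_0=\delta_0$ and
$$\mu_{1/3}=\tfrac23\delta_{-1}+\tfrac13\delta_2,\qquad\mu_{2/3}=\tfrac13(\delta_{-2}+\delta_0+\delta_2),\qquad\mu_1=\tfrac13\delta_{-2}+\tfrac29\delta_{-1}+\tfrac49\delta_2.$$
Then
$$c_{1/3}(x)=\max\{-x,\ (2-x)/3,\ 0\},\qquad d_2(x)=\tfrac13(1-|x+1|)^+,$$
and $d_3$ is the tent function with vertices $(-1,0)$, $(0,\frac29)$, $(2,0)$.

On $[t_{i-1},t_i]$ put $c_t=c_{t_{i-1}}+g(3t-i+1)\,d_i$, where $g(s)=3s^2-2s^3$. This defines a compactly supported peacock with continuous $\partial_tc$.

**The bound on $p_1(1)$.** For $m=1$, the functions
$$h_1=\tfrac14(x+2)^++\tfrac18(x+1)^+,\qquad h_2=\tfrac14(x+2)^++\tfrac14x^+,\qquad h_3=\tfrac12(x+1)^+$$
form a chain. We have $\langle h_2,d_2\rangle=\langle h_3,d_3\rangle=0$, so its price is $\langle h_1,c_{1/3}\rangle=\frac24+\frac18$. Thus $p_1(1)\le\frac58$.

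**The bound on $C(1)$.** Let $\zeta$ have finite cost in (2) for $m=1$. Since $d_3(1)>0$, we have $\zeta_t<1$ for $t<1$.

In each interval $(t_{i-1},t_i)$, choose a time at which $d_i(\zeta_t)/(1-\zeta_t)$ is at most its mean under the probability measure $3g'(3t-i+1)\,dt$. Call the corresponding values of $\zeta$ $z_1\le z_2\le z_3<1$. Since $c_0(x)/(1-x)$ is non-increasing, the cost of $\zeta$ is at least
$$A=\frac{c_{1/3}(z_1)}{1-z_1}+\frac{d_2(z_2)}{1-z_2}+\frac{d_3(z_3)}{1-z_3}.$$

*Case $z_2\le-1$.* The function $c_{1/3}(x)/(1-x)$ is non-increasing on $(-\infty,-1]$, so $A\ge c_{2/3}(z_2)/(1-z_2)$. Also $c_{2/3}(x)\ge\frac13(-x)+\frac13(2-x)=\frac23(1-x)$. Hence $A\ge\frac23$.

*Case $z_2>-1$.* We have $c_{1/3}(x)\ge\frac14(-x)+\frac34\cdot\frac{2-x}3=\frac12(1-x)$. The function $d_3(x)/(1-x)$ is non-decreasing on $(-\infty,1)$. Finally, $d_2+d_3\ge\frac16(1-x)$ on $[-1,1]$, as one checks at $x=-1,0,1$. Therefore
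$$A\ge\frac12+\frac{(d_2+d_3)(z_2)}{1-z_2}\ge\frac23.$$

So $C(1)\ge\frac23$. ∎

The gap is not confined to one level. We have $C(m)\ge C(1)$ for $m\le1$, and $p_1$ is left-continuous by Theorem 2. So $p_1<C$ on some interval $(1-\varepsilon,1]$, and the bound of [KTT] is strict for some smooth $\phi$ as well.
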